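\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vG}{\mathcal G}
\newcommand{\vH}{\mathcal H}
\newcommand{\vI}{\mathcal I}
\newcommand{\vN}{\mathcal N}
\newcommand{\vO}{\mathcal O}
\newcommand{\vW}{\mathcal W}
\DeclarePairedDelimiter\inp\langle\rangle

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\title[Asymptotic completeness on manifolds]{Asymptotic completeness on
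manifolds for all positive convexity and decay exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove existence and completeness of wave operators for the Schr\"odinger
operator on a manifold with an escape function, assuming only the conditions
under which Ito and Skibsted state the limiting absorption principle. The
three exponents describing the convexity of the ends and the decay of the
perturbations may be any positive numbers, and rough unbounded obstacles are
allowed. The comparison dynamics comes from a one-way wave equation. An
approximation of order $J$ to this equation suffices if the exponents exceed
$1/(J+1)$, and this threshold is sharp. The case $J=0$ is the completeness
theorem of Ito and Skibsted without its additional hypotheses. Transmission
between different ends follows in the same generality.
\end{abstract}

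\maketitle
\tableofcontents

\section{Introduction}

We consider the Schr\"odinger operator
\[
H=-\tfrac12\Delta+V\quad\text{on }\vH=L^2(M),
\]
where $(M,g)$ is a connected, possibly incomplete Riemannian manifold, $V$ is
bounded and real, and $-\Delta$ is the Friedrichs extension from
$C_{\rm c}^\infty(M)$. Ito and Skibsted \cite{IS2,IS3,IS4} developed spectral
and scattering theory for $H$ when $M$ carries an escape function $r$ with
convex level sets. Their conditions involve three exponents. The first,
$\sigma$, measures convexity: the metric $\d r^2+r^\sigma\d\theta^2$ has
exponent $\sigma$. The other two, $\tau$ and $\rho$, measure the decay of
derivatives of the geometry and of the potential. The limiting absorption
principle holds for all $\sigma,\tau,\rho>0$. Existence and completeness of the
wave operators, which is the main theorem of \cite{IS4}, was proved for
\begin{equation}\label{eq:one}
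\min\{\sigma,\tau,\rho\}>1
\end{equation}
under a further hypothesis: either this minimum exceeds $2$, or certain higher
derivatives of $r$ and of the potential decay.

We remove both restrictions. The scalar WKB dynamics of \cite{IS4} can fail
without \eqref{eq:one}, so we use solutions of the one-way equation, formally
\[
\partial_r u=\i k\sqrt{1-L}\,u .
\]
Here $k$ is the radial wave number and $L$ is the Laplacian of the $r$-spheres
divided by the square of the classical momentum. The resulting wave operators
exist and are complete for all $\sigma,\tau,\rho>0$. More precisely,
$\sqrt{1-x}$ need only be approximated to order $J$ at $x=0$, where
\begin{equation}\label{eq:J}
(J+1)\min\{\sigma,\tau,\rho\}>1 .
\end{equation}
For $J=0$ we recover the dynamics of \cite{IS4}, now under \eqref{eq:one}
alone. For every $J$ the conclusion can fail when equality holds in
\eqref{eq:J}. As an application, the theorem of \cite{IS3,IS4} on cross-ends
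transmission, which answered a conjecture of \cite{HPW}, extends to all
positive exponents.

Several earlier results cover parts of this range. The short-range theory
\cite{IS1} needs no higher derivatives, but assumes $\sigma>1$ and excludes
obstacles and hyperbolic ends. Borderline counterexamples for the scalar
dynamics appear in \cite{IS1,IS3}. Itozaki \cite{It} treats smooth short-range
perturbations of warped products of any polynomial growth. Isozaki and Lassas
\cite{IL} develop stationary theory for ends $\d r^2+r^\sigma h(r)$, among
others, where $h(r)$ converges at a short-range rate. For $\sigma\le 2/3$ they
take $h$ independent of $r$. In their slowly growing ends the square root above
acts on each eigenspace of the limiting Laplacian. In our setting there need be
no limiting metric. On $\R^d$, scalar modifiers for $C^2$ long-range potentials
are treated in \cite{IS5}.

The use of an evolution on the sphere as a modifier goes back at least to
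Denisov \cite{De}; see also \cite[Sections 3.6 and 4.8]{DG}. He proved
existence of modified wave operators on $\R^3$ for potentials decaying faster
than $r^{-1/2}$, with bounds on radial derivatives only. That class is not
contained in ours. Higher-order one-way equations are classical in wave
propagation \cite{BEHJ}.

As in \cite{Sa,IS3}, we regard the stationary equation as an ordinary
differential equation in a Hilbert space. Convexity makes the resolvents of a
rescaled $L$ increase with $r$. We express all errors through finitely many of
these resolvents and control their variation by positivity, in the spirit of
Kato's theory of smooth operators \cite{Ka}. The variation is handled as a
measure, so no regularity of the boundary is needed.

\subsection{Setting and review}

Conditions~\ref{c:geo}--\ref{c:comp} below together form
\cite[Condition 1.7]{IS4}. We follow the numbering of the arXiv version of
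\cite{IS4}. Our $\sigma$ is called $\sigma'$ there, and the $\sigma$ of that
paper is any smaller positive number. This makes no difference to strict
inequalities such as \eqref{eq:one}.

\subsection{Basic framework}

Fix a non-increasing $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,1]$,
$\chi=0$ on $[2,\infty)$ and $\sqrt{1-\chi}$ smooth.

\begin{cond}\label{c:geo}
There are $r\in C^\infty(M)$ with $r(M)=[1,\infty)$ and constants $r_0\ge2$ and
$c,C,\sigma,\tau>0$ with the following properties. Put
\[
m=|\d r|,\quad \nabla^r=\nabla_{\operatorname{grad}r},\quad
\tilde\eta=m^{-2}\bigl(1-\chi(2r/r_0)\bigr),\quad
\nabla'=\nabla-\tilde\eta(\nabla r)\nabla^r .
\]
\begin{enumerate}
\item The field $\operatorname{grad}r$ is forward complete, and $m\ge c$ where
$r>r_0/2$.
\item $m+|\nabla^2r|\le C$ and
$|\nabla m^2|+|\nabla'\nabla^rm^2|+|\nabla'\Delta r|\le Cr^{-1-\tau/2}$.
\item For $R>r_0/2$ one has $R\nabla^2r\ge\frac12\sigma m^2g$ on the tangent
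bundle of $S_R=\{r=R\}$.
\end{enumerate}
\end{cond}

The components of $E=\{r>r_0\}$ are the \emph{ends}. On $E$ the operator
$\nabla'$ is the gradient along the spheres $S_R$.

\begin{cond}\label{c:pot}
The effective potential
$q=V+\frac18\tilde\eta[(\Delta r)^2+2\nabla^r\Delta r]$ splits as $q=q_1+q_2$,
$q_1=q_{11}+q_{12}$, $q_2=q_{21}+q_{22}$, with bounded real functions
$q_{11}\in C^2$, $q_{12},q_{21}\in C^1$ and $q_{22}$. For some
$\rho,\rho',C>0$,
\begin{gather*}
\nabla^rq_1\le Cr^{-1-\rho'},\qquad |q_2|\le Cr^{-1-\rho'},\\
|\nabla^rq_{11}|^2+|\nabla'q_{11}|+|\d\nabla^rq_{11}|+|\d q_{12}|+|q_{22}|
\le Cr^{-1-\rho/2},\\
|q_{21}|+r|\nabla^rq_{21}|\le Cr^{-\rho},\qquad
q_{21}\nabla^rq_{11}\le Cr^{-1-\rho}.
\end{gather*}
\end{cond}

Let $\lambda_0=\limsup_{r\to\infty}q_1$ and
$\beta_c=\frac12\min\{\sigma,\tau,\rho\}$, and let $P_H$ be the spectral
measure of $H$.

\begin{cond}\label{c:comp}
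The set $\vI\subseteq(\lambda_0,\infty)$ is open, and $\chi(r/R)P_H(I)$ is
compact for every $R\ge1$ and every compact interval $I\subseteq\vI$.
\end{cond}

These three conditions are assumed throughout. We write $\vH^1$ for the form
domain of $H$, $\vH_s=r^{-s}\vH$, and $\vH_{\rm c}$ for the functions in $\vH$
that vanish for large $r$. The space $\vN$ consists of those $\phi$ with
$\chi(r/R)\phi\in\vH^1$ for all $R$. The Besov spaces $B$ and $B^*$ have the
norms
\[
\|\psi\|_B=\sum_{n\ge0}2^{n/2}\|1_{\{2^n\le r<2^{n+1}\}}\psi\|,\qquad
\|\psi\|_{B^*}=\sup_{n\ge0}2^{-n/2}\|1_{\{2^n\le r<2^{n+1}\}}\psi\|,
\]
and $B_0^*$ is the closure of $\vH_{\rm c}$ in $B^*$. Inner products are linear
in the second argument. Finally, $R(\cdot)$ is the resolvent of $H$, and
$A=-\i(\nabla^r+\frac12\Delta r)$.

\subsection{Review of results from \cite{IS2}}

We use the following results of \cite{IS2}. They are also recorded in
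\cite[Theorems 1.4 and 1.6, Corollaries 1.9 and 1.10]{IS4}.

\begin{thm}\label{t:IS}
Let $I\subseteq\vI$ be a compact interval and $\lambda\in I$.
\begin{enumerate}
\item If $\phi\in\vN$ solves $(H-\lambda)\phi=0$ and $1_{E_i}\phi\in B_0^*$ for
some end $E_i$, then $\phi=0$.
\item The operators $R(\lambda\pm\i\epsilon)\colon B\to B^*$ are bounded
uniformly in $\lambda\in I$ and $0<\epsilon<1$. For $s>1/2$ they and their
gradients converge in $\mathcal B(\vH_s,\vH_{-s})$ as $\epsilon\to0$, uniformly
on $I$. The limits $R(\lambda\pm\i0)$ and $\nabla R(\lambda\pm\i0)$ are bounded
from $B$ to $B^*$, and $R(\lambda\pm\i0)B\subseteq\vN$.
\item Let $\psi\in\vH_{\rm c}$ and $\phi=R(\lambda\pm\i0)\psi$. For large $R$
and all $\beta<\beta_c$,
\[
1_{\{r>R\}}\bigl(A\mp m\sqrt{2(\lambda-q_1)}\bigr)\phi\in B_0^*,\qquad
r^{\beta-1/2}\nabla'\phi\in L^2(E).
\]
\end{enumerate}
\end{thm}

Part (1) is the Rellich theorem of \cite{IS2}, applied to a radius function
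that equals $r$ far out in $E_i$ and equals $1$ outside $E_i$. That theorem
uses neither Condition~\ref{c:comp} nor the bound on $\nabla'\nabla^rm^2$.
Part (3) is a weak form of the radiation condition bounds.

By (2), the operators $Z=R^{-1/2}1_{\{r<R\}}$ satisfy
$\|ZR(\lambda\pm\i\epsilon)Z\|\le C$ near $I$, uniformly in $R\ge1$. Kato's
theorem \cite{Ka}, \cite[Theorems XIII.25 and XIII.30]{RS} therefore gives
\begin{equation}\label{eq:Kato}
\sup_{R\ge1}R^{-1}\int_I\|1_{\{r<R\}}R(\lambda+\i0)\psi\|^2\,\d\lambda
\le C\|\psi\|^2,\qquad\psi\in\vH_{\rm c}.
\end{equation}
The part of $\psi$ with energy away from $I$ is estimated here by the spectral
theorem.

\subsection{Spherical coordinates}

The flow of $\tilde\omega=m^{-2}\operatorname{grad}r$ embeds $S_s$ as an open
subset of $S_r$ for $r_0<s\le r$. Let $S$ be the union of this increasing
family, as in \cite{IS3}. Then $E$ is the open subset
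$\{(r,\theta)\mid\theta\in S_r\}$ of $(r_0,\infty)\times S$, and
$g=m^{-2}\d r^2+g_r$. In the presence of unbounded obstacles the sets $S_r$ may
grow with $r$, possibly by jumps.

Fix a smooth positive density $\d S$ on $S$, and write the Riemannian volume as
$\e^{2w}\d r\,\d S$. Then $\partial_rw=\frac12\operatorname{div}\tilde\omega$.
Put
\[
\vG=L^2(S,\d S),\qquad \vG_r=L^2(S_r,\d S)\subseteq\vG,\qquad
D=\e^w\nabla'\e^{-w}.
\]
The map $\phi\mapsto\e^w\phi$ identifies $L^2(E)$ with
$\int^\oplus\vG_r\,\d r$. Let $Q_r$ be the completion of
$C_{\rm c}^\infty(S_r)$ in the norm $(\|u\|^2+\|Du\|^2)^{1/2}$. Operators on
$\vG_r$, including multiplication operators, are always extended by zero to
$\vG$.

As in \cite{IS4}, choose a smooth non-increasing function $r_\lambda\ge2r_0$ of
$\lambda>\lambda_0$ such that $\lambda+\lambda_0\ge2q_1$ for
$r\ge r_\lambda/2$, and put $\eta_\lambda=1-\chi(2r/r_\lambda)$. For
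$r\ge r_\lambda/2$ the functions
\[
\nu=\sqrt{2(\lambda-q_1)},\qquad b=m\nu,\qquad k=\nu/m
\]
are bounded above and away from zero. For these $r$, let $L=L_\lambda(r)\ge0$
be the self-adjoint operator on $\vG_r$ with the form
\[
\mathfrak l_r(u_1,u_2)=\inp{Du_1,\nu^{-2}Du_2},\qquad u_1,u_2\in Q_r .
\]

\section{Main results}

\subsection{General results for long-range models}

\begin{defn}
A \emph{profile} is a positive non-increasing function
$\Phi\in C^\infty([0,\infty))$ that is constant near infinity. It has
\emph{order} $J\in\{0,1,\dots\}$ if $\Phi(x)=\sqrt{1-x}+O(x^{J+1})$ as $x\to0$.
\end{defn}

The constant $1$ has order $0$. A profile that equals $\sqrt{1-x}$ near zero
has every order. Given a profile, define unitary operators $T_\lambda(r)$ on
$\vG$ by
\begin{equation}\label{eq:T}
\partial_rT_\lambda=\i\Lambda_\lambda T_\lambda,\qquad T_\lambda(r_0)=1,\qquad
\Lambda_\lambda(r)=\eta_\lambda k^{1/2}\Phi(L)k^{1/2}.
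\end{equation}
The generator is bounded, self-adjoint and norm-continuous in $\lambda$. It is
strongly measurable in $r$, because $\inp{\xi,(L+1)^{-1}\xi}$ is lower
semicontinuous in $r$ by the variational principle. So the Dyson series solves
\eqref{eq:T}. Note that $T_\lambda(r)$ commutes with $1_{S_r}$.

For $\xi\in\vG$ we define functions in $B^*$, vanishing outside $E$, by
\[
\phi^+_\lambda[\xi]=\eta_\lambda b^{-1/2}\e^{-w}T_\lambda(r)\xi,\qquad
\phi^-_\lambda[\xi]=\overline{\phi^+_\lambda[\bar\xi]}.
\]
Let $\vH_\vI=P_H(\vI)\vH$ and
$\widetilde\vH_\vI=L^2(\vI,(2\pi)^{-1}\d\lambda;\vG)$. For
$h\in\widetilde\vH_\vI$ with compact support in $\vI$, the \emph{comparison
dynamics} is
\[
U^\pm(t)h=(\pm2\pi\i)^{-1}\int_\vI\e^{\mp\i t\lambda}
\phi^\pm_\lambda[h(\lambda)]\,\d\lambda .
\]
The integral converges in $L^2(\{r<R\})$ for each $R$.

\begin{thm}\label{t:main}
Suppose Conditions~\ref{c:geo}--\ref{c:comp}, and let $\Phi$ be a profile of
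order $J$ with $(J+1)\min\{\sigma,\tau,\rho\}>1$. For every
$h\in\widetilde\vH_\vI$ with compact support in $\vI$ one has
$U^\pm(t)h\in\vH$, and the limits
\[
W^\pm h=\lim_{t\to\infty}\e^{\pm\i tH}U^\pm(t)h
\]
exist in $\vH$. They extend to unitary operators
$W^\pm\colon\widetilde\vH_\vI\to\vH_\vI$, and $(W^\pm)^*=F^\pm$, where $F^\pm$
are given by Theorem~\ref{t:stat}.

In particular, if $\Phi(x)=\sqrt{1-x}$ near zero, the wave operators exist and
are complete for all $\sigma,\tau,\rho>0$.
\end{thm}

\begin{thm}\label{t:stat}
Under the same hypotheses, for all $\lambda\in\vI$ and $\psi\in B$ there are
unique vectors $F^\pm(\lambda)\psi\in\vG$ with
\begin{equation}\label{eq:asym}
R(\lambda\pm\i0)\psi-\phi^\pm_\lambda[F^\pm(\lambda)\psi]\in B_0^* .
\end{equation}
The operators $F^\pm(\lambda)\colon B\to\vG$ are bounded and onto, and
\begin{equation}\label{eq:Pars}
\|F^\pm(\lambda)\psi\|^2=2\Im\inp{\psi,R(\lambda+\i0)\psi}.
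\end{equation}
The maps $\psi\mapsto F^\pm(\cdot)\psi$ extend to bounded operators
$F^\pm\colon\vH\to\widetilde\vH_\vI$. These vanish on $\vH_\vI^\perp$, are
unitary from $\vH_\vI$ onto $\widetilde\vH_\vI$, and transform $H$ into
multiplication by $\lambda$.
\end{thm}

It follows that $\mathsf S(\lambda)F^-(\lambda)=F^+(\lambda)$ defines a unitary
scattering matrix $\mathsf S(\lambda)$ on $\vG$ for every $\lambda\in\vI$. The
ends $E_i$ correspond to the components $S^i$ of $S$, and $T_\lambda(r)$
commutes with each $1_{S^i}$. Hence $1_{E_i}U^\pm(t)=U^\pm(t)1_{S^i}$, and
\[
P_i^\pm:=W^\pm1_{S^i}(W^\pm)^*
=\operatorname*{s-lim}_{t\to\infty}\e^{\pm\i tH}1_{E_i}\e^{\mp\i tH}P_H(\vI).
\]

\begin{corollary}
Suppose Conditions~\ref{c:geo}--\ref{c:comp}, and let $i\ne j$. For every
$\lambda\in\vI$ the operator $1_{S^i}\mathsf S(\lambda)$ is injective on
$L^2(S^j)$. Moreover $P_i^+\psi\neq0$ for every non-zero
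$\psi\in\operatorname{Ran}P_j^-$.
\end{corollary}

\begin{proof}
We argue as in \cite{IS3,IS4}. Suppose $\xi\in L^2(S^j)$ and
$1_{S^i}\mathsf S(\lambda)\xi=0$. Write $\xi=F^-(\lambda)\psi_0$ with
$\psi_0\in B$, and put $\phi=(R(\lambda+\i0)-R(\lambda-\i0))\psi_0$. By
\eqref{eq:asym}, $1_{E_i}\phi\in B_0^*$, so $\phi=0$ by
Theorem~\ref{t:IS}(1). Then $\xi=0$ by \eqref{eq:Pars}. The second assertion
follows, since $(F^+\psi)(\lambda)=\mathsf S(\lambda)(F^-\psi)(\lambda)$ almost
everywhere.
\end{proof}

\subsection{The scalar dynamics}

\begin{corollary}
Suppose Conditions~\ref{c:geo}--\ref{c:comp} and \eqref{eq:one}. Then
Theorems~\ref{t:main} and \ref{t:stat} hold with
\[
\phi^\pm_\lambda[\xi](r,\theta)=\eta_\lambda b^{-1/2}\e^{-w}
\exp\Bigl(\pm\i\int_{r_0}^r(1_E\eta_\lambda k)(s,\theta)\,\d s\Bigr)\xi(\theta).
\]
In particular, \cite[Theorem 2.1]{IS4} holds without its Condition 1.17, that
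is, under its Condition 1.14 alone.
\end{corollary}

\begin{proof}
Take $\Phi=1$. In \cite{IS4} the rays are continued backwards to $r=r_0$ in an
extended manifold, and the phase is integrated along the whole ray. Choose
$\d S$ to be the density used there. The two phases then differ by a real
function of $(\lambda,\theta)$, which amounts to a unitary change of $h$.
\end{proof}

\subsection{Sharpness and examples}

\begin{proposition}\label{p:sharp}
Let $J\ge0$ and $\sigma=1/(J+1)$. Let $V=0$, and let $M$ be a complete surface
with metric $\d r^2+r^\sigma\d\theta^2$, $\theta\in\R/2\pi\mathbb Z$, outside a
compact set. The conditions hold with $q_1=0$, $\tau=\rho=2$ and
$\vI=(0,\infty)$. Let $\Phi$ be a profile of order $J$ but not of order $J+1$.
If $h=h_0(\lambda)\e^{\i\theta}$ with $0\ne h_0\in C_{\rm c}^\infty(\vI)$, then
$\e^{\i tH}U^+(t)h$ has no limit as $t\to\infty$.
\end{proposition}

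Here are two classes covered by Theorem~\ref{t:main}. The first consists of
potentials $V\in C^1(\R^d)$ with $V\to0$ and
$|\nabla V|\le C\inp x^{-1-\mu}$, for any $\mu>0$. One takes $q_1=q_{12}=V$ and
$\rho=\min\{2\mu,2\}$. The second consists of ends
$\d r^2+r^{\tau}h(\log r)$, where $h(s)$ is a family of metrics on a closed
manifold, uniformly positive and bounded with all derivatives, such that
$\partial_sh\ge(\sigma-\tau)h$. Here $0<\sigma\le\tau$ are arbitrary, and $h$
need not converge. In both cases one may restrict to an open set that is
invariant under the forward radial flow.

\section{Proofs}

By complex conjugation it suffices to treat the upper sign. Fix compact
intervals $I,I'\subseteq\vI$ with $I$ in the interior of $I'$. All constants
are uniform in $\lambda\in I'$. Choose
\[
\frac1{J+1}<\gamma<2\beta_c,\qquad
\delta=\min\{\gamma,\ \rho',\ \beta_c-\gamma/2,\ (J+1)\gamma-1\}.
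\]
We work in $\{r\ge R_0\}$, with $R_0$ large enough that $\eta_\lambda=1$ there.
The symbol $\vO$ denotes a function or bounded operator of size at most
$Cr^{-1-\delta}$. A prime on a function of $r$ denotes $\partial_r$. Limits as
$r\to\infty$ are taken outside a null set.

\subsection{A monotone family of resolvents}

Let $\mathfrak n_r$ be the form of $N=r^\gamma L+r^{-\delta}$, and put
\[
G_j=(N+j)^{-1},\qquad j=1,2,\dots.
\]
Below, $\kappa$ stands for any fixed product of real powers of $m$ and $\nu$.
It is bounded, and $|\nabla'\kappa|\le Cr^{-1-\beta_c}$.

\begin{lemma}\label{l:G}
If $R_0$ is large enough, the following hold.
\begin{enumerate}
\item For $R_0\le s\le r$ one has $Q_s\subseteq Q_r$ and
$\mathfrak n_r\le\mathfrak n_s$ on $Q_s$.
\item $\Lambda=k\Phi(L)+\vO$, and uniformly in $j$,
\[
\|[\kappa,jG_j]\|+\|[\Lambda,jG_j]\|\le Cj^{-1/2}r^{-1-\delta}.
\]
\item Each $\lambda$-derivative of $G_j$ and of $\Lambda$ is bounded uniformly
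in $r$. For some $c>0$ one has $\partial_\lambda\Lambda\ge c$ on $\vG_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conditions give
\[
\partial_rg_r=2m^{-2}\nabla^2r|_{TS_r}\ge\sigma r^{-1}g_r,\qquad
\partial_r\nu^{-2}\le Cr^{-1-\rho'},\qquad
|\nabla'\partial_rw|\le Cr^{-1-\tau/2}.
\]
The last bound follows from $2\partial_rw=m^{-2}\Delta r-m^{-4}\nabla^rm^2$.
Fix $u\in C_{\rm c}^\infty(S_s)$ and let $l(r)=\mathfrak l_r(u,u)$. Since
$\gamma<\sigma$, for large $r$ we have
\begin{align*}
l'&\le(-\sigma r^{-1}+Cr^{-1-\rho'})l+Cr^{-1-\tau/2}l^{1/2}\|u\|\\
&\le-\gamma r^{-1}l+Cr^{-1-\tau}\|u\|^2 .
\end{align*}
As $\delta<\tau-\gamma$, the function $r^\gamma l+r^{-\delta}\|u\|^2$ is
non-increasing for large $r$. Now pass to the closure.

(2) For $u_1,u_2\in Q_r$ the product rule gives
\[
|\mathfrak l_r(u_1,\kappa u_2)-\mathfrak l_r(\kappa u_1,u_2)|
\le Cr^{-1-\beta_c}\bigl(\|Du_1\|\|u_2\|+\|u_1\|\|Du_2\|\bigr).
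\]
For $u_i=G_jx_i$, the left side multiplied by $r^\gamma$ is
$|\inp{x_1,[\kappa,G_j]x_2}|$. Since $\|G_j\|\le j^{-1}$ and
$\|DG_j\|\le Cr^{-\gamma/2}j^{-1/2}$, the bound for $[\kappa,jG_j]$ follows.
The bound for $[\Lambda,jG_j]$ follows from it, because $\Phi(L)$ commutes with
$G_j$.

In the same way $[\kappa,K]=\vO$ for $K=(L+1)^{-1}$. For
$\Psi\in C_{\rm c}^\infty(\R)$, the representation
\begin{equation}\label{eq:Four}
\Psi(K)=\int\hat\Psi(t)\e^{\i tK}\,\d t
\end{equation}
then gives $[\kappa,\Psi(K)]=\vO$. Both $\Phi(L)$ and $L\Phi'(L)$ have this
form. In particular $\Lambda=k\Phi(L)+\vO$.

(3) We have
\[
\partial_\lambda K=2(DK)^*\nu^{-4}DK,\qquad
\partial_\lambda G_j=2r^\gamma(DG_j)^*\nu^{-4}DG_j .
\]
The operators $DKD^*$ and $r^\gamma DG_jD^*$ are uniformly bounded, so all
higher derivatives are bounded too. By \eqref{eq:Four} and Duhamel's formula,
the same holds for $\Phi(L)$ and $\Lambda$.

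Commuting one factor $\nu^{-2}$ through $D$ and then through $K$ gives
$\partial_\lambda K=2\nu^{-2}K(1-K)+\vO$. Hence
$[\partial_\lambda K,K]=\vO$. Writing $\Phi(L)=\Psi(K)$ and using
\eqref{eq:Four}, we find
\[
\partial_\lambda\Phi(L)=\Psi'(K)\partial_\lambda K+\vO
=-2\nu^{-2}L\Phi'(L)+\vO .
\]
Since $\partial_\lambda k=k\nu^{-2}=b^{-1}$, it follows that
\[
\partial_\lambda\Lambda=b^{-1/2}\bigl(\Phi(L)-2L\Phi'(L)\bigr)b^{-1/2}+\vO .
\]
Finally, $\Phi(x)-2x\Phi'(x)\ge\min\Phi>0$.
\end{proof}

The family $G_j$ increases with $r$, but it may jump. We therefore need a weak
product rule. Call $x\in L^2_{\rm loc}((R_0,\infty);\vG)$ \emph{admissible} if
there are functionals
\[
\inp{u,\dot x(r)}=\inp{u,x_0(r)}+\inp{Du,x_1(r)},\qquad u\in Q_r,
\]
with $x_0,x_1$ measurable and $\|x_0\|,\|x_1\|\in L^2_{\rm loc}(\d r)$, such
that
\[
\inp{u,x}'=\inp{u,\dot x}\quad\text{in distributions on }(s,\infty)
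\]
whenever $s>R_0$ and $u\in C_{\rm c}^\infty(S_s)$. Every function in
$H^1_{\rm loc}((R_0,\infty);\vG)$ is admissible, with $\dot x=x'$. For
admissible $x,\tilde x$ define the distribution
\begin{equation}\label{eq:mu}
\mu_j(x,\tilde x)=\inp{x,G_j\tilde x}'
-\overline{\inp{G_j\tilde x,\dot x}}-\inp{G_jx,\dot{\tilde x}} .
\end{equation}

\begin{lemma}\label{l:mu}
The distribution $\mu_j(x,x)$ is a non-negative Radon measure. Consequently
$\mu_j(x,\tilde x)$ is a Radon measure, and for every interval $\Omega$
\[
|\mu_j(x,\tilde x)|(\Omega)^2\le\mu_j(x,x)(\Omega)\,
\mu_j(\tilde x,\tilde x)(\Omega).
\]
\end{lemma}

\begin{proof}
The number $e(r)=\inp{x(r),G_j(r)x(r)}$ is the maximum over $u\in Q_r$ of
\[
2\Re\inp{u,x(r)}-\mathfrak n_r(u,u)-j\|u\|^2,
\]
and the maximum is attained at $u=G_j(r)x(r)$. Let $s<r$ be Lebesgue points of
$x$, and insert $u=G_j(s)x(s)$. Lemma~\ref{l:G}(1) gives
\[
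e(r)-e(s)\ge2\Re\inp{u,x(r)-x(s)}=2\Re\int_s^r\inp{u,\dot x(t)}\,\d t .
\]
The equality holds first for $u\in C_{\rm c}^\infty(S_s)$, whose support also
lies in some $S_{s'}$ with $s'<s$. It extends to $Q_s$ by density.

For $0\le\varphi\in C_{\rm c}^\infty((R_0,\infty))$ we obtain
\[
\int\varphi(s)\frac{e(s+\epsilon)-e(s)}\epsilon\,\d s
\ge2\Re\int\inp{u_\epsilon(t),\dot x(t)}\,\d t,
\]
where $u_\epsilon(t)=\epsilon^{-1}\int_{t-\epsilon}^t\varphi G_jx\,\d s$. By
Lemma~\ref{l:G}(1) the functions $u_\epsilon$ are bounded in the Hilbert space
$\int^\oplus Q_t\,\d t$. They converge to $\varphi G_jx$ in $L^2(\d t;\vG)$,
and hence weakly in that Hilbert space. Letting $\epsilon\to0$ gives
$\int\varphi\,\d\mu_j(x,x)\ge0$. The remaining assertions follow from
polarization and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Differential identities}

Let $\phi\in\vN$ solve $(H-\lambda)\phi=\psi$ with $\psi\in\vH$. With
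$v=m\e^w\phi$ and $\alpha=-q_{11}'/(2\nu^2)$, define the $\vG$-valued functions
\[
y=k^{1/2}v=b^{1/2}\e^w\phi,\qquad z=k^{-1/2}(v'+\alpha v),\qquad
f=b^{-1/2}\e^w\psi,
\]
and put $Y=\|y\|+\|z\|+\|Dy\|$. Direct computation gives
\begin{equation}\label{eq:A}
\e^wA\phi=-\i mv'.
\end{equation}
By approximation with $C_{\rm c}^\infty(M)$ we see that
$y\in H^1_{\rm loc}$, that $y(r)\in Q_r$ and $z(r)\in\vG_r$ for almost every
$r$, and that
\begin{equation}\label{eq:Y}
\int_R^{2R}Y^2\,\d r\le C\int_{\{R<r<2R\}}\bigl(|\phi|^2+|\nabla\phi|^2\bigr)
\le C\|1_{\{r<4R\}}\phi\|^2+C\|\psi\|^2 .
\end{equation}
For the last inequality, test the equation with $\chi(r/2R)^2\phi$.

\begin{lemma}\label{l:sys}
The function $z$ is admissible, $y'=kz+\vO y$, and for $u\in\mathcal D(L)$
\[
\inp{u,\dot z}=-\inp{k(1-L)u,y}-2\inp{u,f}+\vO\,(\|u\|+\|Du\|)Y .
\]
\end{lemma}

\begin{proof}
The conditions give $|\alpha|\le Cr^{-1/2}$ and
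\begin{equation}\label{eq:alpha}
k'/(2k)-\alpha=\vO,\qquad\alpha^2=\vO,\qquad\alpha'=\vO .
\end{equation}
The formula for $y'$ follows. On $E$ one has
\[
2H=Am^{-2}A+(\nabla')^*\nabla'+2q_1+2q_3,\qquad
q_3=q_2+\tfrac14(\nabla^rm^{-2})\Delta r=\vO .
\]
Test the equation with $\e^{-w}\varphi(r)b^{-1/2}u$, where
$u\in C_{\rm c}^\infty(S_s)$ and $\varphi\in C_{\rm c}^\infty((s,\infty))$.
Using \eqref{eq:A} and $\nu^2/b=k$, we get
\begin{align*}
\inp{u,k^{-1/2}v'}'={}&\inp{u,(k^{-1/2})'v'}+\inp{Db^{-1/2}u,Db^{-1/2}y}\\
&-\inp{u,ky}-2\inp{u,f}+\inp{u,\vO y}.
\end{align*}
Add the derivative of $\inp{u,\alpha k^{-1/2}v}$. By \eqref{eq:alpha},
\[
(k^{-1/2})'v'+(\alpha k^{-1/2}v)'=\vO y+\vO z .
\]
Since $b^{-1}=k\nu^{-2}$, the product rule gives
\[
\inp{Db^{-1/2}u,Db^{-1/2}y}=\mathfrak l_r(u,ky)+\vO\,(\|u\|+\|Du\|)Y .
\]
This proves admissibility. It also gives the formula for $\dot z$, since
$\mathfrak l_r(u,ky)=\inp{kLu,y}$ for $u\in\mathcal D(L)$.
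\end{proof}

Let $\Phi_J$ be the Taylor polynomial of degree $J$ of $\sqrt{1-x}$ at zero.
Define
\begin{equation}\label{eq:P}
P=\prod_{j=1}^{J+1}jG_j=\sum_{j=1}^{J+1}c_jG_j,\qquad
P_1=\Phi_J(L)P=\sum_{j=1}^{J+1}a_jG_j .
\end{equation}
The sums are partial fraction expansions. The $c_j$ are real constants, and
$a_j=c_j\Phi_J(-r^{-\gamma}(j+r^{-\delta}))$ is bounded with $a_j'=\vO$.
Moreover
\begin{equation}\label{eq:LP}
\|L^pP\|\le Cr^{-p\gamma}\quad\text{for }0\le p\le J+1,\qquad
\text{so that }L^{J+1}P=\vO .
\end{equation}
The last statement is where \eqref{eq:J} enters.

\begin{lemma}\label{l:id}
Let $1\le j\le J+1$.
\begin{enumerate}
\item If $\zeta_i'=\i\Lambda\zeta_i+f_i$ with $f_i\in L^2_{\rm loc}$, $i=1,2$,
then
\[
\inp{\zeta_1,G_j\zeta_2}'=\mu_j(\zeta_1,\zeta_2)+\inp{f_1,G_j\zeta_2}
+\inp{G_j\zeta_1,f_2}+\vO\|\zeta_1\|\|\zeta_2\| .
\]
\item Let $\mathcal E_j=\inp{z,G_jz}+\inp{y,(1-L)G_jy}$ and
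$p_j=1+r^{-\gamma}(j+r^{-\delta})$. Then
\[
\mathcal E_j'=\mu_j(z,z)+p_j\mu_j(y,y)-4\Re\inp{G_jz,f}+\vO Y^2 .
\]
\item Let $\zeta=T_\lambda\xi$ and $\vW=\frac12\inp{\zeta,P_1y-\i Pz}$. Then
\[
\vW'=\tfrac12\sum_{j=1}^{J+1}\bigl(a_j\mu_j(\zeta,y)-\i c_j\mu_j(\zeta,z)\bigr)
+\i\inp{P\zeta,f}+\vO\|\xi\|Y .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:mu} and $[\Lambda,G_j]=\vO$.

For (2), note that $(1-L)G_j=p_jG_j-r^{-\gamma}$ on $\vG_r$. Apply
\eqref{eq:mu} and Lemma~\ref{l:sys} with $u=G_jz$. Apart from the terms
displayed in the statement, we obtain
\[
2\Re\inp{(1-L)G_jy,kz}-2\Re\inp{k(1-L)G_jz,y}=2p_j\Re\inp{y,[G_j,k]z},
\]
which is $\vO Y^2$.

For (3), use \eqref{eq:mu}, \eqref{eq:P} and Lemma~\ref{l:sys} with
$u=P\zeta$. The terms of $2\vW'$ not displayed in the statement are
\[
\inp{(kP_1-P\Lambda)\zeta,z}+\i\inp{(k(1-L)P-P_1\Lambda)\zeta,y}.
\]
By Lemma~\ref{l:G}(2), the two operators here are, up to $\vO$,
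\[
k(\Phi_J-\Phi)(L)P\quad\text{and}\quad k\bigl(1-L-(\Phi\Phi_J)(L)\bigr)P .
\]
Both $|\Phi_J(x)-\Phi(x)|$ and $|1-x-\Phi(x)\Phi_J(x)|$ are at most $Cx^{J+1}$
for all $x\ge0$. So both operators are $\vO$ by \eqref{eq:LP}.
\end{proof}

\subsection{Smoothness estimates}

Put $R_1=2R_0$ and $\vartheta_R=1-\chi(r/R)$. For $R\ge R_1$, for admissible
$\zeta$ and for $\phi$ as above, define
\begin{align*}
\|\zeta\|_{(R)}^2&=\sum_{j=1}^{J+1}\mu_j(\zeta,\zeta)([R,\infty))
+\int_R^\infty r^{-1-\delta}\|\zeta\|^2\,\d r,\\
\|\phi\|_{(R)}^2&=\sum_{j=1}^{J+1}\bigl(\mu_j(y,y)+\mu_j(z,z)\bigr)([R,\infty))
+\int_R^\infty r^{-1-\delta}Y^2\,\d r .
\end{align*}
When finite, these quantities decrease to zero as $R\to\infty$. We also fix a
non-negative $\varrho\in C_{\rm c}^\infty(\R)$ that is supported in the
interior of $I'$ and equals $1$ on $I$.

\begin{lemma}\label{l:zeta}
Let $\xi\in\vG$ and $\zeta=T_\lambda\xi$. Then
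$\|\zeta\|_{(R_1)}\le C\|\xi\|$. Moreover $(1-P)\zeta\to0$ and
$(\Lambda-k)\zeta\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
The bound follows from Lemma~\ref{l:id}(1), since
$0\le\inp{\zeta,G_j\zeta}\le\|\xi\|^2$.

Let $\tilde G_j$ be defined like $G_j$, with an exponent
$\tilde\gamma\in(\gamma,2\beta_c)$ and the corresponding $\tilde\delta$. Apply
Lemmas~\ref{l:G}(2) and \ref{l:mu} to this family. For almost all large $s<r$
and all $j$, they give
\[
\inp{\zeta,j\tilde G_j\zeta}(r)\ge\inp{\zeta,j\tilde G_j\zeta}(s)
-Cj^{-1/2}\|\xi\|^2 .
\]
By the spectral theorem, $G_1\ge j\tilde G_j-r^{-\delta}$ as soon as
$r^{\tilde\gamma-\gamma}\ge j$. Let first $r\to\infty$ and then $j\to\infty$.
Since $j\tilde G_j(s)\to1_{S_s}$ strongly, we find
\[
\liminf_{r\to\infty}\inp{\zeta,G_1\zeta}\ge\|1_{S_s}\zeta(s)\|^2
=\|1_{S_s}\xi\|^2 .
\]
The right side tends to $\|\xi\|^2$ as $s\to\infty$. As $G_1\le jG_j\le1$, it
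follows that $(1-jG_j)\zeta\to0$ for each $j$, and hence $(1-P)\zeta\to0$.
Finally, $\|(\Lambda-k)P\|\to0$ by \eqref{eq:LP}.
\end{proof}

\begin{lemma}\label{l:phi}
For $\psi\in\vH_{\rm c}$ and $\phi_\lambda=R(\lambda+\i0)\psi$,
\[
\|\phi_\lambda\|_{(R_1)}\le C\|\psi\|_B,\qquad
\int_I\|\phi_\lambda\|_{(R_1)}^2\,\d\lambda\le C\|\psi\|^2 .
\]
\end{lemma}

\begin{proof}
Test Lemma~\ref{l:id}(2) with $\vartheta_{R_0}\chi(r/R)$, let $R\to\infty$, and
use $|\mathcal E_j|\le CY^2$. This gives
\begin{align*}
\|\phi_\lambda\|_{(R_1)}^2\le{}&C\int_{R_0}^\infty r^{-1-\delta}Y^2\,\d r
+C\liminf_{R\to\infty}R^{-1}\int_R^{2R}Y^2\,\d r\\
&+4\sum_{j=1}^{J+1}\Re\int\vartheta_{R_0}\inp{G_jz,f}\,\d r .
\end{align*}
The first bound now follows from Theorem~\ref{t:IS}(2) and \eqref{eq:Y}.

For the second bound, integrate against $\varrho(\lambda)\,\d\lambda$. The
first two terms contribute at most $C\|\psi\|^2$, by \eqref{eq:Kato} on $I'$,
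\eqref{eq:Y} and Fatou's lemma. Each integral in the last sum has the form
$\inp{X_\lambda R(\lambda+\i0)\psi,\psi}$. Here $X_\lambda$ is local in $r$,
and by Lemma~\ref{l:G}(3) it is a smooth family in $\mathcal B(\vH^1,\vH)$. For
large $C_0$ write
\[
R(\lambda+\i\epsilon)=(H+C_0)^{-1}+\i(\lambda+\i\epsilon+C_0)
\int_0^\infty\e^{\i t(\lambda+\i\epsilon-H)}(H+C_0)^{-1}\,\d t .
\]
Two integrations by parts in $\lambda$ give a factor $(1+t)^{-2}$. Thus
$\int\varrho X_\lambda R(\lambda+\i\epsilon)\,\d\lambda$ is bounded on $\vH$,
uniformly in $0<\epsilon<1$. Now let $\epsilon\to0$, using
Theorem~\ref{t:IS}(2).
\end{proof}

We need the analogous estimate for the one-way equation. Write
$T_\lambda(r,s)=T_\lambda(r)T_\lambda(s)^*$.

\begin{lemma}\label{l:ret}
Let $\psi\in\vH_{\rm c}$, $f_\lambda=b^{-1/2}\e^w\psi$ and $R\ge R_1$. Put
\[
\zeta^\psi_\lambda(r)=\int_{R_0}^rT_\lambda(r,s)\vartheta_R(s)f_\lambda(s)\,\d s .
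\]
Then $\int_I\|\zeta^\psi_\lambda\|_{(R_1)}^2\,\d\lambda\le C\|\psi\|^2$, with
$C$ independent of $R$.
\end{lemma}

\begin{proof}
\textit{Step I.}\quad Let $X_\lambda(r)$ be $b^{-1/2}$ or $b^{-1/2}G_j$. We
claim that for $R_0\le s\le r$
\begin{equation}\label{eq:ker}
\Bigl\|\int\varrho(\lambda)X_\lambda(r)T_\lambda(r,s)b^{-1/2}(s)\,\d\lambda\Bigr\|
\le C(1+r-s)^{-3}.
\end{equation}
For a smooth function $Z$ of $\lambda$ put
$\tilde Z=\sum_{p\le3}(\i\epsilon)^p\partial_\lambda^pZ/p!$, and write
$\bar\partial=\partial_\lambda+\i\partial_\epsilon$. Then
$\bar\partial\tilde Z=O(\epsilon^3)$. By Lemma~\ref{l:G}(3) there are
$c,\epsilon_0>0$ such that $\Re(\i\tilde\Lambda(t))\le-c\epsilon$ on $\vG_t$
for $0\le\epsilon\le\epsilon_0$. The propagator $\mathcal T(r,s)$ generated by
$\i\tilde\Lambda$ maps $\vG_s$ into $\vG_r$. On $\vG_s$ it therefore satisfies
\[
\|\mathcal T(r,s)\|\le\e^{-c\epsilon(r-s)},\qquad
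\|\bar\partial\mathcal T(r,s)\|\le C\epsilon^3(r-s)\e^{-c\epsilon(r-s)},
\]
the second bound by Duhamel's formula.

In the integrand of \eqref{eq:ker}, replace $T_\lambda$ by $\mathcal T$ and
each other factor by its extension. Call the product $\Pi(\lambda,\epsilon)$.
Since
$\partial_\epsilon\int\Pi\,\d\lambda=-\i\int\bar\partial\Pi\,\d\lambda$, the
left side of \eqref{eq:ker} is at most
\[
C\e^{-c\epsilon_0(r-s)}
+C\int_0^{\epsilon_0}\epsilon^3(1+r-s)\e^{-c\epsilon(r-s)}\,\d\epsilon .
\]
This proves the claim.

\smallskip\noindent
\textit{Step II.}\quad We have
$\|\zeta^\psi_\lambda(r)\|^2=2\Re\int_{R_0}^r
\inp{\vartheta_Rf_\lambda,\zeta^\psi_\lambda}\,\d s$. By \eqref{eq:ker} and
Schur's test,
\[
\sup_r\int\varrho\,\|\zeta^\psi_\lambda(r)\|^2\,\d\lambda
+\Bigl|\iint\varrho\,\inp{\vartheta_Rf_\lambda,G_j\zeta^\psi_\lambda}
\,\d r\,\d\lambda\Bigr|\le C\|\psi\|^2 .
\]
The function $\zeta^\psi_\lambda$ vanishes for $r\le R$, and its norm is
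constant beyond the support of $\psi$. Integrating Lemma~\ref{l:id}(1), with
$\zeta_1=\zeta_2=\zeta^\psi_\lambda$, in $r$ and against
$\varrho\,\d\lambda$ gives the result.
\end{proof}

\subsection{Proof of the stationary theorem}

We write $x\approx\tilde x$ if
$R^{-1}\int_R^{2R}\|x-\tilde x\|^2\,\d r\to0$ as $R\to\infty$. For
$\psi\in\vH_{\rm c}$ and $\phi=R(\lambda\pm\i0)\psi$, Theorem~\ref{t:IS}(3) and
\eqref{eq:A} give
\begin{equation}\label{eq:rad}
z\approx\pm\i y,\qquad r^{\gamma/2}Dy\approx0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:stat}]
\textit{Step I.}\quad We construct $F^+(\lambda)$. Let $\psi\in\vH_{\rm c}$ and
$\phi=R(\lambda+\i0)\psi$, and put
$\Xi=\frac12T_\lambda^*(P_1y-\i Pz)$, so that $\vW=\inp{\xi,\Xi}$. By
Lemmas~\ref{l:mu}, \ref{l:id}(3) and \ref{l:zeta}, for almost all $s<r$ beyond
the support of $\psi$,
\[
|\inp{\xi,\Xi(r)-\Xi(s)}|\le C\|\xi\|\,\|\phi\|_{(s)} .
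\]
It is enough to use a countable dense set of $\xi$. By Lemma~\ref{l:phi},
$\Xi(r)$ therefore converges in $\vG$. Call its limit $F^+(\lambda)\psi$.

Testing Lemma~\ref{l:id}(3) with $\vartheta_R$, $R\ge R_1$, gives the basic
estimate
\begin{equation}\label{eq:key}
\Bigl|\inp{\xi,F^+(\lambda)\psi}-\int\vartheta_R'\vW\,\d r
-\i\int\vartheta_R\inp{P\zeta,f}\,\d r\Bigr|
\le C\|\zeta\|_{(R)}\|\phi\|_{(R_1)},
\end{equation}
where $\zeta=T_\lambda\xi$.

We have $\|(1-P)y\|^2\le C\mathfrak n_r(y,y)$ and $\|P_1-P\|\le Cr^{-\gamma}$.
So \eqref{eq:rad} implies $T_\lambda\Xi\approx y$, that is,
\begin{equation}\label{eq:yF}
y\approx T_\lambda F^+(\lambda)\psi .
\end{equation}
This is \eqref{eq:asym}. Uniqueness holds because
$\|1_{S_r}T_\lambda(r)\xi\|\to\|\xi\|$. By \eqref{eq:yF},
$F^+(\lambda)\psi$ is the limit of $R^{-1}\int_R^{2R}T_\lambda^*y\,\d r$, and
so it is measurable in $\lambda$.

Green's formula gives, for large $R$,
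\[
\Im\inp{\phi,\psi}=-\tfrac12\int\vartheta_R'\Im\inp{y,z}\,\d r .
\]
By \eqref{eq:rad} and \eqref{eq:yF} the right side tends to
$-\frac12\|F^+(\lambda)\psi\|^2$. This is \eqref{eq:Pars}. Hence $F^+(\lambda)$
extends continuously to $B$, and \eqref{eq:asym} and \eqref{eq:Pars} extend
with it.

\smallskip\noindent
\textit{Step II.}\quad We show that $F^+(\lambda)$ is onto. Fix $\xi\in\vG$ and
a real $\varphi\in C_{\rm c}^\infty((1,2))$ with integral $1$. For large $s$
put
\[
\psi_s=s^{-1}\varphi(r/s)\,b\,\phi^+_\lambda[\xi].
\]
Then $\|\psi_s\|_B\le C\|\xi\|$, and the corresponding function $f$ is
$s^{-1}\varphi(r/s)1_{S_r}\zeta$.

We claim that $R(\lambda+\i0)\psi_s\to0$ in distributions as $s\to\infty$. Let
$\psi_0\in C_{\rm c}^\infty(M)$, and let $y_-,z_-$ be the functions associated
with $R(\lambda-\i0)\psi_0$. Then
\begin{equation}\label{eq:osc}
\inp{\psi_0,R(\lambda+\i0)\psi_s}
=s^{-1}\int\varphi(r/s)\inp{y_-,\zeta}\,\d r .
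\end{equation}
Lemmas~\ref{l:sys} and \ref{l:zeta}, together with $k'\to0$ and
$z_-\approx-\i y_-$, give
\[
\inp{k^{-1}y_-,\zeta}'\approx\inp{z_-,\zeta}+\i\inp{y_-,\zeta}
\approx2\i\inp{y_-,\zeta}.
\]
An integration by parts shows that \eqref{eq:osc} tends to zero, which proves
the claim.

Now apply \eqref{eq:key} to $\psi_s$, with $R$ fixed. The functions
$R(\lambda+\i0)\psi_s$ and their gradients are bounded in
$L^2(\{R<r<2R\})$. By the claim they converge weakly to zero there, so
$\int\vartheta_R'\vW\,\d r\to0$. By Lemma~\ref{l:zeta},
$\int\vartheta_R\inp{P\zeta,f}\,\d r\to\|\xi\|^2$. The right side of
\eqref{eq:key} is at most $C\|\zeta\|_{(R)}\|\xi\|$, which is arbitrarily small
for large $R$. Hence
\[
\inp{\xi,F^+(\lambda)\psi_s}\to\i\|\xi\|^2 .
\]
Thus the adjoint of $F^+(\lambda)\colon B\to\vG$ is bounded below, and
$F^+(\lambda)$ is onto.

\smallskip\noindent
\textit{Step III.}\quad By \eqref{eq:Pars} and Stone's formula, $F^+$ extends
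to $\vH$ and satisfies $(F^+)^*1_\Omega F^+=P_H(\Omega)$ for all Borel sets
$\Omega\subseteq\vI$. In particular $F^+$ is a partial isometry with initial
space $\vH_\vI$. Expanding $\|1_\Omega F^+\psi-F^+P_H(\Omega)\psi\|^2$ shows
that $1_\Omega F^+=F^+P_H(\Omega)$.

Suppose that $h$ is orthogonal to the range of $F^+$. Then so is every
$1_\Omega h$. Hence, for almost every $\lambda$, the vector $h(\lambda)$ is
orthogonal to $F^+(\lambda)\psi$ for all $\psi$ in a countable dense subset of
$B$. By Step II, $h=0$.
\end{proof}

\subsection{Proof of the time-dependent theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By linearity we may assume that $h$ is supported in $I$. Put
$\zeta_\lambda=T_\lambda h(\lambda)$. By Lemma~\ref{l:zeta} and dominated
convergence,
\[
\varepsilon_R^2:=\int_I\|\zeta_\lambda\|_{(R)}^2\,\d\lambda\to0
\quad\text{as }R\to\infty .
\]
Let $\psi\in\vH_{\rm c}$, $\phi_\lambda=R(\lambda+\i0)\psi$ and $R\ge R_1$.

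\smallskip\noindent
\textit{Step I.}\quad We remove the factor $P$ from \eqref{eq:key}. With
$\zeta^\psi_\lambda$ as in Lemma~\ref{l:ret}, Lemma~\ref{l:id}(1) gives
\[
\inp{\zeta_\lambda,(1-P)\zeta^\psi_\lambda}'
=\vartheta_R\inp{(1-P)\zeta_\lambda,f_\lambda}
-\sum_{j=1}^{J+1}c_j\mu_j(\zeta_\lambda,\zeta^\psi_\lambda)
+\vO\|\zeta_\lambda\|\|\zeta^\psi_\lambda\| .
\]
The function differentiated on the left vanishes for $r\le R$. It tends to zero
at infinity by Lemma~\ref{l:zeta}. Therefore
\[
\Bigl|\int\vartheta_R\inp{(1-P)\zeta_\lambda,f_\lambda}\,\d r\Bigr|
\le C\|\zeta_\lambda\|_{(R)}\|\zeta^\psi_\lambda\|_{(R_1)} .
\]
Note also that $\int\vartheta_R\inp{\zeta_\lambda,f_\lambda}\,\d r
=\inp{\vartheta_R\phi^+_\lambda[h(\lambda)],\psi}$.

Insert these two facts in \eqref{eq:key} with $\xi=h(\lambda)$, and integrate
against $(2\pi)^{-1}\e^{\i t\lambda}\d\lambda$. By Theorem~\ref{t:stat} and
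Lemmas~\ref{l:phi} and \ref{l:ret}, we obtain for all $t$
\begin{equation}\label{eq:td}
\bigl|\inp{\e^{-\i tH}(F^+)^*h-\vartheta_RU^+(t)h,\psi}\bigr|
\le C\varepsilon_R\|\psi\|+|\Gamma_R(t,\psi)|,
\end{equation}
where $C$ is independent of $R$ and $t$, and
\[
\Gamma_R(t,\psi)=\frac1{2\pi}\int_I\e^{\i t\lambda}
\int\vartheta_R'\vW\,\d r\,\d\lambda .
\]

\smallskip\noindent
\textit{Step II.}\quad We claim that for fixed $R$ the norm of the functional
$\Gamma_R(t,\cdot)$ on $\vH$ is finite and tends to zero as $t\to\infty$. Let
$\Omega=\{R<r<2R\}$. By \eqref{eq:A},
\[
\int\vartheta_R'\vW\,\d r
=\inp{u_0(\lambda),\phi_\lambda}+\inp{u_1(\lambda),A\phi_\lambda},
\]
with $u_0,u_1\in L^2(I';L^2(\Omega))$ independent of $\psi$. By
\eqref{eq:Kato} and \eqref{eq:Y}, the norm of the functional is at most
$C_R(\|u_0\|+\|u_1\|)$, uniformly in $t$.

We may therefore approximate $u_0$ and $u_1$ by finite sums of products
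$\overline{\varphi(\lambda)}u$, where $\varphi$ is smooth and supported in the
interior of $I'$, and $u\in C_{\rm c}^\infty(\Omega)$. For such $u$ we have
$\inp{u,A\phi_\lambda}=\inp{Au,\phi_\lambda}$. With
$\check\varphi(t)=\int\e^{\i t\lambda}\varphi\,\d\lambda$,
\begin{align*}
\Bigl|\int\e^{\i t\lambda}\varphi(\lambda)\inp{u,\phi_\lambda}\,\d\lambda\Bigr|
&=\Bigl|\int_0^\infty\check\varphi(t+s)\inp{u,\e^{-\i sH}\psi}\,\d s\Bigr|\\
&\le\|u\|\|\psi\|\int_t^\infty|\check\varphi(s)|\,\d s .
\end{align*}
This proves the claim.

\smallskip\noindent
\textit{Step III.}\quad By \eqref{eq:td} and Step II we have
$\vartheta_RU^+(t)h\in\vH$. The function
$(1-\vartheta_R)\phi^+_\lambda[h(\lambda)]$ belongs to $L^1(I;\vH)$. So
$(1-\vartheta_R)U^+(t)h$ belongs to $\vH$, and it tends to zero by the
Riemann--Lebesgue lemma. Consequently
\[
\limsup_{t\to\infty}\|\e^{-\i tH}(F^+)^*h-U^+(t)h\|\le C\varepsilon_R .
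\]
Letting $R\to\infty$, we see that $W^+h$ exists and equals $(F^+)^*h$. The
remaining assertions follow from Theorem~\ref{t:stat}.
\end{proof}

\subsection{Proof of sharpness}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
Take $\d S=\d\theta$, and write $\Phi(x)=\sqrt{1-x}+cx^{J+1}+O(x^{J+2})$ with
$c\neq0$. Let $\Phi_*$ be a profile equal to $\sqrt{1-x}$ near zero, and let
$U_*^+$ be its dynamics. On the mode $\e^{\i\theta}$ the operator $L$ is
multiplication by $(2\lambda)^{-1}r^{-\sigma}$. So the two propagators act on
this mode as scalars $\e^{\i\Theta}$ and $\e^{\i\Theta_*}$. Locally uniformly
in $\lambda$, and with all $\lambda$-derivatives,
\[
\Theta_*=\sqrt{2\lambda}\,r+o(r),\qquad
\Theta-\Theta_*=c(2\lambda)^{-J-1/2}\log r+\Theta_0(\lambda)+O(r^{-\sigma}),
\]
where $\Theta_0$ is smooth.

Apply the one-dimensional stationary phase formula with the phase
$\Theta_*-t\lambda$. We regard $\e^{\i(\Theta-\Theta_*)}h_0$ as the amplitude;
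its $\lambda$-derivatives grow only like powers of $\log r$. At the critical
point, $r=t\sqrt{2\lambda}(1+o(1))$. Changing variables from $r$ to the
critical value of $\lambda$ gives $\|U^+(t)h\|\to\|h\|$. For
$\tilde h=\tilde h_0(\lambda)\e^{\i\theta}$ with
$\tilde h_0\in C_{\rm c}^\infty(\vI)$, it also gives
\[
\inp{U_*^+(t)\tilde h,U^+(t)h}
=\inp[\big]{\tilde h,
\e^{\i c(2\lambda)^{-J-1/2}\log(t\sqrt{2\lambda})+\i\Theta_0}h}+o(1).
\]
The right side tends to zero by the Riemann--Lebesgue lemma. If $\tilde h$
belongs to another Fourier mode, the left side vanishes.

By Theorem~\ref{t:main} for $\Phi_*$, any limit of $\e^{\i tH}U^+(t)h$ is
therefore orthogonal to $\vH_\vI$. But $\vH_\vI=\vH$, because $H\ge0$ and $M$
is connected and of infinite volume. This contradicts
$\|U^+(t)h\|\to\|h\|>0$.
\end{proof}

\begin{thebibliography}{BEHJ}

\bibitem[BEHJ]{BEHJ} A. Bamberger, B. Engquist, L. Halpern, P. Joly,
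\emph{Higher order paraxial wave equation approximations in heterogeneous
media}, SIAM J. Appl. Math. \textbf{48} (1988), 129--154.

\bibitem[De]{De} S. A. Denisov, \emph{An evolution equation as the WKB
correction in long-time asymptotics of Schr\"odinger dynamics}, Comm. Partial
Differential Equations \textbf{33} (2008); arXiv:0908.4289.

\bibitem[DG]{DG} J. Derezi\'nski, C. G\'erard, \emph{Scattering theory of
classical and quantum $N$-particle systems}, Springer, Berlin, 1997.

\bibitem[HPW]{HPW} R. Hempel, O. Post, R. Weder, \emph{On open scattering
channels for manifolds with ends}, J. Funct. Anal. \textbf{266} (2014),
5526--5583.

\bibitem[IL]{IL} H. Isozaki, M. Lassas, \emph{Inverse scattering on non-compact
manifolds with general metric}, arXiv:2004.06431.

\bibitem[IS1]{IS1} K. Ito, E. Skibsted, \emph{Scattering theory for Riemannian
Laplacians}, J. Funct. Anal. \textbf{264} (2013); arXiv:1109.1925.

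\bibitem[IS2]{IS2} K. Ito, E. Skibsted, \emph{Radiation condition bounds on
manifolds with ends}, J. Funct. Anal. \textbf{278} (2020); arXiv:1602.07488.

\bibitem[IS3]{IS3} K. Ito, E. Skibsted, \emph{Stationary scattering theory on
manifolds}, Ann. Inst. Fourier \textbf{71} (2021), 1065--1119.

\bibitem[IS4]{IS4} K. Ito, E. Skibsted, \emph{Time-dependent scattering theory
on manifolds}, J. Funct. Anal. \textbf{277} (2019); arXiv:1905.02942.

\bibitem[IS5]{IS5} K. Ito, E. Skibsted, \emph{Scattering theory for $C^2$
long-range potentials}, arXiv:2408.02979.

\bibitem[It]{It} S. Itozaki, \emph{Scattering theory for Schr\"odinger
equations on manifolds with asymptotically polynomially growing ends},
arXiv:1112.5135.

\bibitem[Ka]{Ka} T. Kato, \emph{Wave operators and similarity for some
non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem[RS]{RS} M. Reed, B. Simon, \emph{Methods of modern mathematical
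physics IV: Analysis of operators}, Academic Press, New York, 1978.

\bibitem[Sa]{Sa} Y. Sait\=o, \emph{Spectral representations for Schr\"odinger
operators with long-range potentials}, Lecture Notes in Math. \textbf{727},
Springer, Berlin, 1979.

\end{thebibliography}

\end{document}
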